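\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\mesh}{\mathbin{\#}}
\newcommand{\tri}{\bigtriangleup}
\newcommand{\dia}{\diamondsuit}
\newcommand{\Fo}{\mathbb F}
\newcommand{\Jo}{\mathbb J}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rest}{{\restriction}}
\newcommand{\Seq}{\operatorname{Seq}}
\def\A{{\mathcal A}} \def\B{{\mathcal B}} \def\D{{\mathcal D}}
\def\F{{\mathcal F}} \def\G{{\mathcal G}} \def\H{{\mathcal H}}
\def\K{{\mathcal K}} \def\U{{\mathcal U}} \def\V{{\mathcal V}}
\def\W{{\mathcal W}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[prop]{Question}

\begin{document}
\title[Kernels and productively Fr\'echet spaces]{Stability of fan-tightness
under product, and productively Fr\'echet spaces that are not bisequential}
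\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the product of a space with every strongly Fr\'echet space is countably
tight, then all these products are countably fan-tight. The same holds for
countably fan-tight factors, under a hypothesis whose failure would require
large cardinals. Both facts come from a theorem on classes of filters that
strengthens the product theorem of Jordan and Mynard. We also solve a problem
of theirs by constructing, in ZFC, compact productively Fr\'echet spaces that
are not $\aleph_0$-bisequential. Finally, relative to a supercompact cardinal,
it is consistent that every tight point is productively countably tight.
\end{abstract}
\maketitle

\section{Introduction}

Fr\'echetness, countable tightness and countable fan-tightness can all be lost
in a product of two spaces. The spaces that preserve them have been studied for
a long time; see \cite{Ar,DN,Gr,JM04,Mi,No,Si} for Fr\'echetness and
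\cite{Ar,AB,AuB,BM,BvM} for the two forms of tightness. It has been noticed
several times that a space which preserves a property in many products has a
stronger property itself. We are concerned with the extent of this phenomenon.

\begin{question}\label{q:main}
Suppose that $X\times Y$ is countably tight, or Fr\'echet, for every $Y$ in a
given class. What else follows about $X$ and about these products?
\end{question}

Jordan and Mynard \cite{JM} gave a common framework for such problems. Their
product theorem \cite[Theorem 29 and Corollary 30]{JM} says that the good
factors $X$ are those whose neighborhood filters lie in the \emph{kernel} of a
polar class. (Numbers refer to the arXiv version of \cite{JM}.) They described
the kernels attached to countable tightness, but had no description of those
attached to fan-tightness. They asked whether ZFC provides a productively
Fr\'echet space that is not $\aleph_0$-bisequential. They also observed that
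tight points need not be productively countably tight under CH.

In section 3 we show that, for suitable classes of second factors, the kernel
for fan-tightness \emph{equals} the kernel for tightness
(Theorem~\ref{th:main}). Thus fan-tightness of the products, which is assumed
in the corresponding case of the theorem of Jordan and Mynard, already follows
from their countable tightness. For strongly Fr\'echet factors this is a theorem
of ZFC. For countably fan-tight factors we need a hypothesis (K), which we have
not been able to remove. It holds if $\dd<\aleph_\omega$, if $\bb=\dd$, or if
there is no inner model with a measurable cardinal.

These results have analogues for covering properties, where test spaces are
also built from scales. Under CH, productively Lindel\"of spaces are
productively Menger \cite{ST}. In contrast with our ZFC result, a recent
preprint \cite{FM} shows that they may consistently fail to be Menger.

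In section 4 we answer the question on productively Fr\'echet spaces with two
compact examples in ZFC. The first is $\alpha_3$ and not bisequential. The
existence of such an almost disjoint family was a question of Gruenhage
\cite{Gr}, which Corral and Hru\v s\'ak \cite{CH} answered under additional
assumptions such as $\cc\leq\aleph_2$. The second is not $\alpha_3$. It removes
CH from Nogura's solution \cite{No} of a problem of Arhangel'skii.

In section 5 we prove that, granted the consistency of a supercompact cardinal,
tight points and productively countably tight points cannot be separated in
ZFC. Section 6 shows that under CH the remaining kernels are distinct.

\section{Polars and kernels}

We use the notation of \cite{JM}, and that of \cite{Bl} for $\bb$, $\dd$,
$\mathfrak p$ and $\cc$. Two families of sets \emph{mesh}, $\F\mesh\G$, if each
member of one meets each member of the other. A set is identified with its
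principal filter. The supremum of meshing filters is $\F\vee\G$, and the infimum
$\bigwedge_i\G_i$ is the intersection of the $\G_i$. A set meshes with
$\bigwedge_i\G_i$ exactly when it meshes with some $\G_i$. A filter is
\emph{free} if it contains the cofinite sets. We write $A\subseteq^*B$ if
$A\setminus B$ is finite.

The relations $\tri$, $\dia$, $\dagger$ hold between any two filters that do not
mesh. If $\F\mesh\H$, then
\begin{itemize}
\item $\F\tri\H$ if some countably based filter is finer than $\F\vee\H$;
\item $\F\mathbin{\dia}\H$ if some countable set meshes with $\F\vee\H$;
\item $\F\dagger\H$ if, whenever each $A_n$ meshes with $\F\vee\H$, there are
finite $B_n\subseteq A_n$ such that $\bigcup_nB_n$ meshes with $\F\vee\H$.
\end{itemize}
In the last condition it is enough to consider decreasing sequences $(A_n)$
\cite[Remark 1]{AB}. The \emph{polar} $\Jo^\star$ of a class $\Jo$ consists of
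the filters in relation $\star$ with every $\Jo$-filter on the same set. Let
$\Fo_1$ and $\Fo_\omega$ be the classes of principal and of countably based
filters. The members of
$$\Fo_1^\tri,\quad \Fo_\omega^\tri,\quad \Fo_\omega^{\tri\tri},\quad
\Fo_1^\dia,\quad \Fo_1^\dagger$$
are called, respectively, \emph{Fr\'echet}, \emph{strongly Fr\'echet},
\emph{productively Fr\'echet}, \emph{countably tight} and \emph{countably
fan-tight}. A space has one of these properties if its neighborhood filters do.
A space is productively Fr\'echet if and only if its product with every strongly
Fr\'echet space is Fr\'echet \cite{JM04}.

The \emph{kernel} $\ker(\Jo)$ consists of the filters all of whose nondegenerate
images under relations belong to $\Jo$. A class is
\emph{$\Fo_1$-composable} if it equals its kernel. Such a class is closed under
projections, under $\G\mapsto\G\times Y$ and under $\G\mapsto\G\vee A$, and
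every kernel is such a class. A class is \emph{$\Fo_\omega$-steady} if it is
closed under suprema with countably based filters. The classes $\Fo_1^\tri$,
$\Fo_\omega^\tri$, $\Fo_1^\dia$ and $\Fo_1^\dagger$ are $\Fo_1$-composable, and
the last three are $\Fo_\omega$-steady \cite[sections 2 and 3]{JM}.

The next lemma is the form of \cite[Theorem 29]{JM} that we need.

\begin{lem}\label{lem:ker}
Let $\Jo$ be $\Fo_1$-composable and let $\star$ be $\dia$ or $\dagger$. Then
$\F\in\ker(\Jo^\star)$ if and only if $\F\times\G\in\Fo_1^\star$ for every
$\G\in\Jo$.
\end{lem}

\begin{proof}
Let $\F$ be a filter on $X$ and $\G$ a $\Jo$-filter on $Y$. If
$\F\in\ker(\Jo^\star)$ and $A\mesh(\F\times\G)$, then $\F\times Y\in\Jo^\star$
and $(X\times\G)\vee A\in\Jo$. These two filters are therefore in relation
$\star$, which means that $(\F\times\G)\star A$.

Conversely, let $R\subseteq X\times Y$. If $A$ meshes with $R\F\vee\G$, then
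$R\cap(X\times A)$ meshes with $\F\times\G$. If a subset of $R$ meshes with
$\F\times\G$, then its projection to $Y$ meshes with $R\F\vee\G$. Hence
$\F\times\G\in\Fo_1^\star$ implies $R\F\star\G$.
\end{proof}

A map $\gamma:I\times J\to2^X$ is a \emph{$\Jo$-expandable presentation} if the
sets $\bigcup_{i\in I}\gamma(i,j)\times\{i\}$, for $j\in J$, form a base of a
$\Jo$-filter on $X\times I$.

\begin{thm}[{\cite[Theorem 33]{JM}}]\label{th:JM}
If $\Jo\subseteq\Fo_1^\dia$ is $\Fo_1$-composable, the following are equivalent:
\begin{enumerate}
\item $\F\in\ker(\Jo^\dia)$;
\item $\F\in\Jo^\dia$, and $\F\vee C\in\ker(\Jo^\dia)$ for every countable
$C\mesh\F$;
\item if $\gamma:I\times J\to2^X$ is a $\Jo$-expandable presentation and
$\{\bigcup_{i\in I}\gamma(i,j):j\in J\}\mesh\F$, then
$\{\bigcup_{i\in I_0}\gamma(i,j):j\in J\}\mesh\F$ for some countable
$I_0\subseteq I$.
\end{enumerate}
\end{thm}

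\section{Kernels of $\dagger$-polars}

Call a class $\Jo$ \emph{countably determined} if it contains every countably
tight filter $\G$ such that $\G\vee C\in\Jo$ for all countable $C\mesh\G$. Both
$\Fo_\omega^\tri$ and $\Fo_1^\dagger$ are countably determined. Indeed, if
countably many sets mesh with a countably tight $\G$, they all mesh with
$\G\vee C$ for a single countable $C$.

\subsection{Coherent systems}

A \emph{coherent system} in a preordered set consists of a set $Y$, a family
$\K$ of subsets of $Y$, and elements $p_y$ ($y\in Y$) and $q_b$ ($b\in\K$) such
that:
\begin{enumerate}
\item[(C1)] $p_y\leq q_b$ whenever $y\in b$;
\item[(C2)] every countable subset of $Y$ is included in a member of $\K$;
\item[(C3)] for every countable $Y_0\subseteq Y$ there is a countable
$\K_0\subseteq\K$ such that each $b\in\K$ admits $b'\in\K_0$ with
$b\cap Y_0\subseteq b'$ and $q_{b'}\leq q_b$.
\end{enumerate}
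Monotone maps carry coherent systems to coherent systems. Our hypothesis is:
\begin{enumerate}
\item[(K)] \emph{there is a coherent system in $(\omega^\omega,\leq^*)$ whose
elements $p_y$ form a dominating family.}
\end{enumerate}

A \emph{cofinal Kurepa family} on $Y$ is a family of countable subsets of $Y$
that satisfies (C2) and has only countably many traces on each countable set.
Such families exist if $|Y|<\aleph_\omega$. They exist on every set if
$\square_\mu$ holds and $[\mu]^\omega$ has cofinality $\mu^+$ for all singular
$\mu$ of countable cofinality; see \cite{To} and \cite[section 2]{Br}. By the
covering lemma for the core model, this is so when there is no inner model with
a measurable cardinal.

\begin{lem}\label{lem:coherent}
\begin{enumerate}
\item Every increasing sequence $(p_\alpha)_{\alpha<\lambda}$, with $\lambda$
regular and uncountable, gives a coherent system with $Y=\K=\lambda$ and
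$q_\alpha=p_\alpha$. In particular, there is a coherent system in
$(\omega^\omega,\leq^*)$ whose elements $p_y$ form an unbounded family.
\item {\rm(K)} holds if $\bb=\dd$, or if there is a cofinal Kurepa family on a
set of cardinality $\dd$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Conditions (C1) and (C2) are clear. For (C3), associate with
$\delta<\lambda$ the ordinal $\delta'=\sup\{\alpha+1:\alpha\in Y_0\cap\delta\}$.
It takes only countably many values, because a countable well-ordered set has
countably many initial segments. For the last assertion use an increasing
unbounded sequence of length $\bb$.

(2) If $\bb=\dd$, that sequence can be taken dominating. Now let $\K$ be a
cofinal Kurepa family on a dominating family $Y$, and put $p_y=y$. Closing $\K$
under finite intersections leaves it a cofinal Kurepa family. Each member of
$\K$ has only countably many subsets in $\K$.

Enumerate $\K$ as $(a_\zeta)$, and let $\zeta(b)$ be the least $\zeta$ with
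$b\subseteq a_\zeta$. Recursively choose $g_\zeta$ dominating the members of
$a_\zeta$, and also $g_{\zeta(b)}$ for the countably many $b\in\K$ with
$b\subseteq a_\zeta$ and $\zeta(b)<\zeta$. Put $q_b=g_{\zeta(b)}$. Then (C1)
holds, and $b'\subseteq b$ implies $q_{b'}\leq^*q_b$. For (C3), take $a\in\K$
including $Y_0$, let $\K_0$ consist of the subsets of $a$ in $\K$, and put
$b'=a\cap b$.
\end{proof}

The point of (C3) is that a coherent system imposes only countably many
conditions on each countable set. This lets us build a test filter in $\Jo$.

\begin{lem}\label{lem:lift}
Let $\Jo$ be countably determined, $\Fo_1$-composable and $\Fo_\omega$-steady.
Let $\F\in\ker(\Jo^\dia)$ and $\G\in\Jo$ be filters on $X$, with $\G$ free. Let
$(P_y,Q_b)$ be a coherent system of countable subsets of $X$, preordered by
$\subseteq^*$. If for every $F\in\F$ there is $y$ with $(F\cap P_y)\mesh\G$,
then $Q_b\mesh(\F\vee\G)$ for some $b$.
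\end{lem}

\begin{proof}
Let $\H$ be generated on $X\times Y$ by $\G\times Y$ and the sets
$$V_b=(Q_b\times b)\cup(X\times(Y\setminus b)),\qquad b\in\K.$$
Given $F\in\F$, take $y$ as in the hypothesis. By (C1), the countable set
$(F\cap P_y)\times\{y\}$ is almost included in each $V_b$. Since $\G$ is free,
this set meshes with $\H$. In particular $\H$ is nondegenerate. Put
$$\H'=\bigwedge\{\H\vee C: C\text{ is countable and }C\mesh\H\}.$$
A set meshes with $\H'$ if and only if it has a countable subset meshing with
$\H$. So $\H'$ is countably tight and meshes with $\F\times Y$. Moreover
$\H'\vee C=\H\vee C$ for countable $C$.

We claim that $\H'\in\Jo$. Let $C\mesh\H$ be countable, let $Y_0$ be its
projection to $Y$, and take $\K_0$ from (C3). If $b\in\K$ and $b'\in\K_0$ are as
in (C3), then $E=Q_{b'}\setminus Q_b$ is finite and
$$C\cap V_{b'}\cap((X\setminus E)\times Y)\subseteq V_b.$$
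As $X\setminus E\in\G$, the filter $\H\vee C$ is the supremum of $\G\times Y$
and of the countably based filter generated by $C$ and the $V_{b'}$,
$b'\in\K_0$. Hence $\H\vee C\in\Jo$. The claim follows, as $\Jo$ is countably
determined.

Since $\F\times Y\in\Jo^\dia$, some countable $C$ meshes with
$(\F\times Y)\vee\H'$, and therefore with $(\F\times Y)\vee\H$. By (C2),
$C\subseteq X\times b$ for some $b\in\K$. Then
$C\cap V_b\subseteq Q_b\times Y$, so $Q_b\mesh(\F\vee\G)$.
\end{proof}

\subsection{Coincidence of kernels}

\begin{thm}\label{th:main}
Let $\Jo$ be a countably determined, $\Fo_1$-composable and $\Fo_\omega$-steady
class of countably fan-tight filters. Assume that
$\Jo\subseteq\Fo_\omega^\tri$, or that {\rm(K)} holds. The following are
equivalent:
\begin{enumerate}
\item $\F\in\ker(\Jo^\dagger)$;
\item $\F\times\G$ is countably fan-tight for every $\G\in\Jo$;
\item $\F\times\G$ is countably tight for every $\G\in\Jo$;
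\item $\F\in\ker(\Jo^\dia)$;
\item $\F$ satisfies condition {\rm(3)} of Theorem~\ref{th:JM}.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:ker} and Theorem~\ref{th:JM} give (1)$\iff$(2) and
(3)$\iff$(4)$\iff$(5), and (2)$\implies$(3) is clear. Since $\ker(\Jo^\dia)$ is
$\Fo_1$-composable, it remains to prove $\ker(\Jo^\dia)\subseteq\Jo^\dagger$.

Let $\F\in\ker(\Jo^\dia)$ and $\G\in\Jo$ be filters on $X$, and let $(A_n)$ be a
decreasing sequence of sets meshing with $\F\vee\G$. As $\G\vee A_n\in\Jo$,
there are countable $C_n\subseteq A_n$ meshing with $\F\vee\G$. Replacing $A_n$
by $\bigcup_{k\geq n}C_k$, we may assume $A_0=\{x_i:i\in\omega\}$. For
$g\in\omega^\omega$ put
$$L_g=\bigcup_{n\in\omega}\big(A_n\cap\{x_i:i\leq g(n)\}\big).$$
If $g\leq^*h$, then $L_g\subseteq^*L_h$. We must show that some $L_g$ meshes
with $\F\vee\G$. Suppose not.

Every finite subset of $A_0$ lies in some $L_g$, so none meshes with $\F\vee\G$.
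Let $\G'$ be the supremum of $\G$ and the cofinite filter of $A_0$. It is a free
$\Jo$-filter, and $F\cap A_n$ meshes with $\G'$ for all $F\in\F$ and
$n\in\omega$.

Fix a coherent system $(p_y,q_b)$ in $\omega^\omega$. Take it with the $p_y$
unbounded if $\Jo\subseteq\Fo_\omega^\tri$, and with the $p_y$ dominating
otherwise. We check that each $F\in\F$ admits $y$ with
$(F\cap L_{p_y})\mesh\G'$.

In the first case $\G'$ is strongly Fr\'echet, so there are points
$x_{i(n)}\in F\cap A_n$ forming a sequence finer than $\G'$. Choose $y$ with
$i(n)\leq p_y(n)$ for infinitely many $n$. Then $F\cap L_{p_y}$ contains a
subsequence, and so meshes with $\G'$. In the second case, fan-tightness of
$\G'$ gives $g$ with $(F\cap L_g)\mesh\G'$. As $\G'$ is free, any $y$ with
$g\leq^*p_y$ will do.

By Lemma~\ref{lem:lift}, applied to the coherent system $(L_{p_y},L_{q_b})$,
some $L_{q_b}$ meshes with $\F\vee\G'$. This is a contradiction.
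\end{proof}

The assumption $\Jo\subseteq\Fo_1^\dagger$ is necessary, as one sees by taking
$\F$ principal. Countable determination cannot be dropped either. For
$\Jo=\Fo_\omega$ the two kernels are $\Fo_1^\dia$ and $\Fo_1^\dagger$
\cite[Propositions 25 and 26]{JM}, and the sequential fan separates them.

A filter $\G$ on $Y$ defines a topology on $Y\cup\{\infty\}$ in which the points
of $Y$ are isolated and the neighborhood filter of $\infty$ is
$\G\wedge\{\infty\}$. This space is strongly Fr\'echet, or countably fan-tight,
if $\G$ is. Taking $\Jo=\Fo_\omega^\tri$ in Theorem~\ref{th:main}, we therefore
obtain in ZFC:

\begin{cor}\label{cor:sf}
$\ker(\Fo_\omega^{\tri\dagger})=\ker(\Fo_\omega^{\tri\dia})$. Thus the following
are equivalent for a space $X$:
\begin{enumerate}
\item $X\times Y$ is countably tight for every strongly Fr\'echet $Y$;
\item $X\times Y$ is countably fan-tight for every strongly Fr\'echet $Y$.
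\end{enumerate}
\end{cor}

In \cite[Theorem 52]{JM}, (2) is derived from countable tightness of the
products with \emph{all} Fr\'echet spaces. From that same assumption,
\cite{BvM} obtains countable fan-tightness of $X$ itself, and \cite{AuB} obtains
countable strong fan-tightness. By Proposition~\ref{prop:CH} below, that
assumption is strictly stronger than (1) under CH.

For $\Jo=\Fo_1^\dagger$, the theorem reads:

\begin{cor}\label{cor:fan}
Assume {\rm(K)}. Then $\ker(\Fo_1^{\dagger\dagger})=\ker(\Fo_1^{\dagger\dia})$.
Thus the following are equivalent for a space $X$:
\begin{enumerate}
\item $X\times Y$ is countably tight for every countably fan-tight $Y$;
\item $X\times Y$ is countably fan-tight for every countably fan-tight $Y$.
\end{enumerate}
\end{cor}

In \cite[Theorem 54]{JM}, (2) is proved in ZFC for productively countably tight
$X$. Corollaries~\ref{cor:sf} and \ref{cor:fan} also show that the explicit
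conditions of \cite[Theorems 48 and 50]{JM} characterize
$\ker(\Fo_\omega^{\tri\dagger})$ and, under (K), $\ker(\Fo_1^{\dagger\dagger})$.

\section{Productively Fr\'echet spaces that are not bisequential}

A filter $\F$ is \emph{bisequential} if every ultrafilter finer than $\F$
includes a countably based filter finer than $\F$. Every countable subspace of
an $\aleph_0$-bisequential space is bisequential, by definition \cite{Ar}.

Let $\A$ be an infinite almost disjoint family on a countable set $T$. The space
$\Psi(\A)=T\cup\A$ has the points of $T$ isolated, and the basic neighborhoods
of $A\in\A$ consist of $A$ together with a cofinite subset of it. Let
$\Psi^*(\A)=\Psi(\A)\cup\{\infty\}$ be its one-point compactification. The trace
on $T$ of the neighborhood filter of $\infty$ is the filter $\F_\A$ generated by
the cofinite sets and the complements of members of $\A$.

A set is \emph{orthogonal} to $\A$ if it meets each member of $\A$ in a finite
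set. The family $\A$ is $\alpha_3$ if, given infinite sets $S_n$ orthogonal to
$\A$, some set orthogonal to $\A$ meets infinitely many $S_n$ in an infinite
set. This is Arhangel'skii's property $\alpha_3$ for $\Psi^*(\A)$.

An infinite set is \emph{$\G$-convergent} if it is almost included in each
member of $\G$. If $\G$ is free and strongly Fr\'echet, every decreasing
sequence of sets meshing with $\G$ has a $\G$-convergent pseudo-intersection.

\begin{lem}\label{lem:crit}
Suppose that, whenever $\G$ is a free strongly Fr\'echet filter on $T$ and
infinitely many members of $\A$ include $\G$-convergent sets, some
$\G$-convergent set is orthogonal to $\A$. Then $\Psi^*(\A)$ is productively
Fr\'echet.
\end{lem}

\begin{proof}
Let $\G\mesh\F_\A$ be strongly Fr\'echet. We may assume it free, since $\F_\A$
is. If only finitely many members of $\A$ include $\G$-convergent sets, the
complement of their union meshes with $\G$. It then includes a $\G$-convergent
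set, which is orthogonal to $\A$. So in every case there is a $\G$-convergent
set orthogonal to $\A$, and its cofinite filter is finer than $\F_\A\vee\G$.
Hence $\F_\A$ is productively Fr\'echet.

The neighborhood filter of $\infty$ is the infimum of $\F_\A$, of $\{\infty\}$
and of the cofinite filter of $\A$. The last two are productively Fr\'echet
\cite[Theorem 13]{JM}. A filter meshing with a finite infimum meshes with one of
its terms, so the infimum is productively Fr\'echet. All other points have
countable character.
\end{proof}

Fix a $\leq^*$-increasing unbounded sequence $(f_\alpha)_{\alpha<\bb}$ of
increasing functions. For infinite $N\subseteq\omega$ and $h:N\to\omega$,
\begin{equation}\label{eq:scale}
\text{there is $\alpha$ such that $h(n)\leq f_\alpha(n)$ for infinitely many
$n\in N$.}
\end{equation}
Otherwise $n\mapsto h(\min(N\setminus n))$ would bound the sequence.

Both constructions use this sequence $\omega$ times in succession, to obtain
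$\cc$ mutually almost disjoint places in which a set can be put. The idea comes
from the work of Balcar and Vojt\'a\v s \cite{BV} on almost disjoint
refinements. The closest earlier ZFC example that we know is the countable
absolutely Fr\'echet non-bisequential space of \cite{CCS}, also obtained from an
almost disjoint family.

\subsection{An $\alpha_3$ example}

\begin{thm}\label{th:a3}
There is an almost disjoint family $\A$ on a countable set such that:
\begin{enumerate}
\item $\Psi^*(\A)$ is productively Fr\'echet;
\item every infinite subfamily of $\A$ is $\alpha_3$;
\item $\F_\A$ is not bisequential.
\end{enumerate}
\end{thm}

Let $\Seq$ be the set of strictly increasing sequences $t=(t_0,\dots,t_m)$ of
natural numbers with $m\leq t_0$. Let $T$ consist of those with $m=t_0$. For
$j\in\omega$ and $\alpha<\bb$ put
$$B_{j,\alpha}=\{t\in\Seq: t_{j+1}\text{ is defined and }
t_{j+1}\leq f_\alpha(t_j)\}.$$
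An infinite $S\subseteq\Seq$ has \emph{level $\gamma$ at $j$} if
$S\subseteq^*B_{j,\gamma}$ and $S\cap B_{j,\alpha}$ is finite for all
$\alpha<\gamma$.

Suppose that $t_{j+1}$ is defined and $t\mapsto t_j$ is finite-to-one on an
infinite set $S$. Then $S\cap B_{j,\alpha}\subseteq^*B_{j,\beta}$ for
$\alpha\leq\beta$. By \eqref{eq:scale} there is a least $\gamma$ for which
$S\cap B_{j,\gamma}$ is infinite, and this subset has level $\gamma$ at $j$.

An infinite $S$ is \emph{thin} if $t\mapsto t_0$ is finite-to-one on it. A thin
subset of $T$ has \emph{type} $x\in\bb^\omega$ if it has level $x(j)$ at every
$j$. Sets of different types are almost disjoint.

Call $U\subseteq T$ \emph{large} if there is $R\subseteq\Seq$, closed under
nonempty initial segments, such that $R$ has infinitely many members of length
one, each member of $R\setminus T$ has infinitely many one-term extensions in
$R$, and $R\cap T\subseteq U$. Finite sets and thin sets are not large.

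\begin{lem}\label{lem:types}
Every large set includes thin sets of $\cc$ types, any two of which differ at
all but finitely many places.
\end{lem}

\begin{proof}
Let $R$ witness that $U$ is large. For $\sigma\in2^{<\omega}$ we define a thin
set $R_\sigma\subseteq R$ of sequences of length $|\sigma|+1$. Let
$R_\varnothing$ consist of the members of $R$ of length one.

Treat the nodes $\sigma^\frown i$ one at a time, in order of length. Put
$j=|\sigma|$, and let $\beta<\bb$ exceed all levels chosen so far. All but
finitely many $s\in R_\sigma$ lie outside $T$. Extend each of these to one
$s^\frown m\in R$ with $m>f_\beta(s_j)$. Let $R_{\sigma^\frown i}$ be an
infinite set of these extensions that has a level $\gamma_{\sigma^\frown i}$ at
$j$. Then $\gamma_{\sigma^\frown i}>\beta$, so the chosen levels are pairwise
distinct.

For $r\in2^\omega$, pick $t^n\in R\cap T$ extending a member of $R_{r\rest n}$,
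with $t^n_0$ strictly increasing in $n$. For $n>j$ the restrictions
$t^n\rest(j+2)$ are distinct members of $R_{r\rest(j+1)}$. Hence
$\{t^n:n\in\omega\}$ is a thin subset of $U$ of type
$(\gamma_{r\rest(j+1)})_{j\in\omega}$.
\end{proof}

List the large sets as $(U_\zeta)_{\zeta<\cc}$. Recursively choose a thin
$A_\zeta\subseteq U_\zeta$ whose type differs in at least two places from each
type chosen earlier. This is possible, because an earlier type excludes at most
one of the $\cc$ types given by Lemma~\ref{lem:types}. Let
$\A=\{A_\zeta:\zeta<\cc\}$.

A \emph{refinement} of a sequence of infinite sets is obtained by passing to a
subsequence and replacing each term by an infinite subset.

\begin{lem}\label{lem:refine}
Every sequence $(S_n)$ of infinite subsets of $T$ has a refinement such that
each member of $\A$, with at most one exception, meets only finitely many of its
terms.
\end{lem}

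\begin{proof}
Suppose that, for some $m$, infinitely many $S_n$ have infinite intersection
with $\{t\in T:t_0=m\}$. Choose pairwise disjoint infinite subsets of these
intersections. This is a refinement as required, since the members of $\A$ are
thin.

Otherwise we can refine so that $t_0\geq n$ for all $t\in S_n$. Each point then
lies in only finitely many terms. Shrinking $S_n$, we find $k_n$ such that the
coordinates $t_i$ with $i<k_n$ are constant on $S_n$, while $t_{k_n}$ is
one-to-one on $S_n$. Passing to a subsequence, either $k_n\to\infty$ or $k_n$ is
a constant $k$. Call $j$ \emph{good} unless the second alternative holds and
$j=k-1$.

Say that $(S_n)$ has level $\gamma$ at $j$ if $S_n\subseteq B_{j,\gamma}$ for
almost all $n$ and, for each $\alpha<\gamma$, $S_n\cap B_{j,\alpha}=\varnothing$
for almost all $n$. This property passes to refinements. We show that if $j$ is
good, every refinement of our sequence has a further refinement with a level at
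$j$. Dropping finitely many terms, we may assume that $t_{j+1}$ is always
defined and that one of the following cases holds.

\emph{Case 1: $j+1<k_n$ for all $n$.} The pair $(t_j,t_{j+1})$ is constant on
$S_n$. Pick $t^n\in S_n$. The set of these points is thin, so it has an infinite
subset with a level at $j$. Keep the terms $S_n$ for which $t^n$ is in this
subset.

\emph{Case 2: $j\geq k_n$ for all $n$.} Now $t_j$ is finite-to-one on $S_n$, so
we may assume that $S_n$ has a level $\gamma_n$ at $j$. We may also assume that
$(\gamma_n)$ is nondecreasing. Let $\gamma=\sup_n\gamma_n<\bb$. Removing
finitely many points from each term, we get $S_n\subseteq B_{j,\gamma}$.

Enumerate $T$ in order type $\omega$. For $\alpha<\gamma$, the set
$S_n\cap B_{j,\alpha}$ is finite for almost all $n$; let it lie among the first
$h_\alpha(n)$ points of $T$. Since $\gamma<\bb$, one function $h$ dominates all
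the $h_\alpha$. Remove from $S_n$ the first $h(n)$ points of $T$. The resulting
sequence has level $\gamma$ at $j$.

Refine successively for all good $j$, and take the $n$th term of the $n$th
refinement. This gives a refinement $(S'_n)$ that has a level $x(j)$ at every
good $j$. Suppose that $A\in\A$ has level $\gamma\neq x(j)$ at a good $j$. If
$\gamma<x(j)$, then $A\subseteq^*B_{j,\gamma}$, and almost all $S'_n$ miss
$B_{j,\gamma}$. If $\gamma>x(j)$, then $A\cap B_{j,x(j)}$ is finite, and almost
all $S'_n$ lie in $B_{j,x(j)}$. Either way $A$ meets only finitely many $S'_n$.
At most one $j$ is not good, so at most one member of $\A$ has a type agreeing
with $x$ at all good $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:a3}]
(1) We use Lemma~\ref{lem:crit}. Let $S_n$ be $\G$-convergent subsets of
distinct members of $\A$, and let $(S'_n)$ be given by Lemma~\ref{lem:refine}.
By omitting at most one term and removing a finite set from each of the others,
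we make all terms disjoint from the exceptional member of $\A$. The sets
$\bigcup_{n\geq m}S'_n$ mesh with $\G$, and each member of $\A$ misses one of
them. So a $\G$-convergent pseudo-intersection of these sets is orthogonal to
$\A$.

(2) Let the infinite sets $S_n$ be orthogonal to $\B\subseteq\A$, and let
$(S'_n)$ be given by Lemma~\ref{lem:refine}. If the exceptional member belongs
to $\B$, subtract it from each $S'_n$. Then $\bigcup_nS'_n$ is orthogonal to
$\B$, and meets infinitely many $S_n$ in an infinite set.

(3) Fix a free ultrafilter $u$ on $\omega$. For $s\in T$ let $\U_s$ be the
principal ultrafilter at $s$. For $s\in\Seq\setminus T$, and for
$s=\varnothing$, define by well-founded recursion
$$\U_s=\{U\subseteq T:\{m:s^\frown m\in\Seq\text{ and }
U\in\U_{s^\frown m}\}\in u\}.$$
Every member of the ultrafilter $\U=\U_\varnothing$ is large, so $\U$ is finer
than $\F_\A$.

Let $(V_k)$ be a decreasing sequence in $\U$. Choose $m_0<m_1<\cdots$ with
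$V_k\in\U_{(m_k)}$. The set $\bigcup_k\{t\in V_k:t_0=m_k\}$ is large, so it
includes some $A\in\A$. As $A$ is thin, $A\subseteq^*V_k$ for all $k$. Thus no
$V_k$ is included in $T\setminus A$, and $(V_k)$ does not generate a filter
finer than $\F_\A$.
\end{proof}

The countable subspace $T\cup\{\infty\}$ is not bisequential. This answers the
question asked after \cite[Corollary 45]{JM}:

\begin{cor}
There is in ZFC a separable compact Hausdorff space that is productively
Fr\'echet and $\alpha_3$, but not $\aleph_0$-bisequential.
\end{cor}

\subsection{An example that is not $\alpha_3$}

\begin{thm}\label{th:nota3}
There is an almost disjoint family $\A$ on $\omega$ such that $\Psi^*(\A)$ is
productively Fr\'echet and $\A$ is not $\alpha_3$.
\end{thm}

\begin{proof}
A \emph{chain} is a decreasing sequence $\D=(D_k)$ of subsets of $\omega$ with
empty intersection. Its \emph{differences} are the sets
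$D_k\setminus D_{k+1}$. The sets
$$L_\alpha=L_\alpha(\D)=\bigcup_k\{m\in D_k:m\leq f_\alpha(k)\}$$
are pseudo-intersections of $\D$, and are $\subseteq^*$-increasing in $\alpha$.
An infinite set has \emph{height $\gamma$ in $\D$} if it is almost included in
$L_\gamma$ and almost disjoint from $L_\alpha$ for all $\alpha<\gamma$. By
\eqref{eq:scale}, every infinite pseudo-intersection of $\D$ has an infinite
subset with a height.

Let $E$ be the set of ordinals below $\bb$ of cofinality $\omega$. For
$\delta\in E$, fix a strictly increasing sequence $(\delta_k)$ with supremum
$\delta$, and define the chain $\D^\delta$ by
$$D^\delta_k=(D_k\cap L_\delta)\setminus(L_{\delta_0}\cup\dots\cup
L_{\delta_k}).$$
Its infinite pseudo-intersections are exactly the sets of height $\delta$ in
$\D$. Also,
\begin{equation}\label{eq:diff}
\text{a set of height in $(\delta_k,\delta_{k+1}]$ is almost included in
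$D^\delta_k\setminus D^\delta_{k+1}$.}
\end{equation}

Call $U$ \emph{big for $\D$} if it meets infinitely many differences of $\D$ in
an infinite set. Then all the sets $(U\cap D_k)\setminus L_\alpha$ are infinite,
so the heights of subsets of $U$ are unbounded in $\bb$. By \eqref{eq:diff}, $U$
is big for $\D^\delta$ whenever $\delta\in E$ is a limit of these heights.

Choose $\Sigma\subseteq E$ such that $\Sigma$ and $E\setminus\Sigma$ are
stationary. Let $\D_\varnothing$ be a chain with infinite differences, and put
$\D_{\sigma^\frown\delta}=(\D_\sigma)^\delta$ for $\sigma\in\Sigma^{<\omega}$
and $\delta\in\Sigma$. Pseudo-intersections of the chains at incomparable nodes
are almost disjoint. For $x\in\Sigma^\omega$, let $H^x_n$ be the $n$th term of
$\D_{x\rest n}$. These sets decrease with $n$. An infinite pseudo-intersection
of $(H^x_n)_n$ is said to have \emph{address} $x$. It has height $x(n)$ in
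$\D_{x\rest n}$ for every $n$.

If $U$ is big for $\D_\sigma$, it is big for $\D_{\sigma^\frown\delta}$ for
stationarily many $\delta\in\Sigma$. Hence each $U$ that is big for
$\D_\varnothing$ has subsets with at least $\cc$ different addresses. By a
recursion of length $\cc$, choose inside each such $U$ a set with an address not
used before. These sets form an almost disjoint family $\A$. The differences of
$\D_\varnothing$ are orthogonal to $\A$, while every set that is big for
$\D_\varnothing$ includes a member of $\A$. So $\A$ is not $\alpha_3$.

Let $\G$ be as in Lemma~\ref{lem:crit}, and suppose that no $\G$-convergent set
is orthogonal to $\A$. Let $\Lambda_\sigma$ be the set of heights in $\D_\sigma$
of $\G$-convergent sets. A $\G$-convergent set of height $\gamma$ in $\D_\sigma$
has infinite intersection with a member of $\A$, whose address must begin with
$\sigma^\frown\gamma$. Thus $\Lambda_\sigma\subseteq\Sigma$.

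Suppose that $\delta$ is the supremum of a strictly increasing
$\omega$-sequence in $\Lambda_\sigma$. By \eqref{eq:diff}, infinitely many
differences of $(\D_\sigma)^\delta$ include $\G$-convergent sets. So $\G$ meshes
with every term of this chain, which gives $\delta\in\Lambda_\sigma$. For each
$\alpha$, it also meshes with every term minus $L_\alpha((\D_\sigma)^\delta)$,
so $\Lambda_{\sigma^\frown\delta}$ is unbounded.

The first conclusion shows that no $\Lambda_\tau$ is unbounded, since otherwise
it would meet the stationary set $E\setminus\Sigma$. The second then shows that
every $\Lambda_\sigma$ is finite.

Infinitely many members of $\A$ include $\G$-convergent sets, and their
addresses $y$ satisfy $y(n)\in\Lambda_{y\rest n}$. By K\"onig's lemma these
addresses accumulate at some $x\in\Sigma^\omega$. Let $A$ be the member of $\A$
with address $x$, or $A=\varnothing$ if there is none. Each $H^x_n\setminus A$
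includes a $\G$-convergent set. So these sets have a $\G$-convergent
pseudo-intersection. It has address $x$ and is almost disjoint from $A$, so it
is orthogonal to $\A$. This is a contradiction.
\end{proof}

Arhangel'skii \cite{Ar} proved that the product of an $\alpha_3$ Fr\'echet space
with a regular countably compact Fr\'echet space is Fr\'echet, and asked about
the converse. Nogura \cite{No} refuted it under CH. Regular countably compact
Fr\'echet spaces are strongly Fr\'echet, so Theorem~\ref{th:nota3} refutes it in
ZFC.

\section{Tight points and productive tightness}

A point is \emph{tight} if its neighborhood filter is in
$\ker(\Fo_1^{\tri\dia})$; this agrees with the definition of \cite{BvM} by
\cite[Theorem 38]{JM}. It is \emph{productively countably tight} if its
neighborhood filter is in the smaller class $\ker(\Fo_1^{\dia\dia})$.

Given $\F$, call a family of filters \emph{covered} if its members have a common
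element whose complement is in $\F$. Call it \emph{countably covered} if all its
countable subfamilies are covered. By \cite[Theorem 37 and Corollary 35]{JM},
$\F\in\ker(\Fo_1^{\tri\dia})$ if and only if every countably covered family of
Fr\'echet filters is covered. The same statement with countably tight filters
characterizes $\ker(\Fo_1^{\dia\dia})$.

\begin{thm}\label{th:collapse}
If the existence of a supercompact cardinal is consistent, then so is
$$\ker(\Fo_1^{\tri\dia})=\ker(\Fo_1^{\dia\dia}).$$
\end{thm}

\begin{proof}
Let $\kappa$ be supercompact. Let $G$ be generic for the usual finite support
iteration $\mathbb P\subseteq V_\kappa$, of length $\kappa$, that forces
Martin's Axiom and $\cc=\kappa$. In $V[G]$, let $\F\in\ker(\Fo_1^{\tri\dia})$ be
a filter on $X$, and let $(\G_\xi)_{\xi\in\Lambda}$ be a countably covered family
of countably tight filters. We show that it is covered.

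Each $\G_\xi$ is the infimum of the filters $\G_\xi\vee C$ with $C$ countable.
Replacing it by these, we may assume that $\G_\xi$ contains a countable set
$C_\xi$. We may also assume $X,\Lambda\subseteq\lambda$ for a cardinal
$\lambda\geq\kappa$.

Let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)>\lambda$ and
${}^\lambda M\subseteq M$. We use the standard facts on lifting embeddings
\cite{Cu}. We have $j(\mathbb P)=\mathbb P*\dot{\mathbb Q}$, with $\mathbb Q$
ccc in $M[G]$. As $M[G]$ is closed under $\lambda$-sequences in $V[G]$, the
poset $\mathbb Q$ is ccc in $V[G]$ as well. If $H$ is $\mathbb Q$-generic over
$V[G]$, then $j$ extends to an elementary embedding $j:V[G]\to N=M[G][H]$.

For countable $B\subseteq X$ in $V[G]$ we have $j(B)=j[B]$. Let $\V_\xi$ be the
filter on $j(X)$ generated in $N$ by
$$\{j[B]:B\in\G_\xi,\ B\subseteq C_\xi\}.$$
The family $(\V_\xi)_{\xi\in\Lambda}$ belongs to $N$, because $j\rest\lambda$
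and the family of traces of the $\G_\xi$ on the $C_\xi$ belong to $M[G]$. Each
$\V_\xi$ contains a countable set and has a base of size at most $\kappa$. Since
$\mathfrak p=j(\kappa)$ in $N$, each $\V_\xi$ is Fr\'echet there.

By ccc, a countable subset of $\Lambda$ in $N$ is included in a countable
$a\in V[G]$. If $I$ witnesses that $(\G_\xi)_{\xi\in a}$ is covered, then $j(I)$
witnesses that $(\V_\xi)_{\xi\in a}$ is covered with respect to $j(\F)$. So
$(\V_\xi)_{\xi\in\Lambda}$ is countably covered in $N$. By elementarity
$j(\F)\in\ker(\Fo_1^{\tri\dia})$ in $N$, so a single set $I^*$ witnesses that
the whole family is covered.

Choose $B_\xi\in\G_\xi$ with $B_\xi\subseteq C_\xi$ and
$j(B_\xi)\subseteq I^*$. By ccc again, there is in $V[G]$ a family of countable
sets $\B_\xi\subseteq\G_\xi$ with $B_\xi\in\B_\xi$. Let $\H_\xi$ be the filter
generated by $\B_\xi$. If $a\subseteq\Lambda$ is countable in $V[G]$, then
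$$j(\{\H_\xi:\xi\in a\})=\{j(\H_\xi):\xi\in a\},$$
and $I^*$ belongs to each of these filters. By elementarity,
$\{\H_\xi:\xi\in a\}$ is covered in $V[G]$.

Thus $(\H_\xi)_{\xi\in\Lambda}$ is a countably covered family of countably based
filters in $V[G]$. It is covered, by the assumption on $\F$. Since
$\H_\xi\subseteq\G_\xi$, so is $(\G_\xi)_{\xi\in\Lambda}$.
\end{proof}

Under CH, Bella and Malykhin \cite{BM} constructed a tight point of a countable
space that is not productively countably tight; see \cite[section 5]{JM}.
Therefore:

\begin{cor}
Relative to a supercompact cardinal, the following statement is independent of
ZFC: if the product of $X$ with every Fr\'echet space is countably tight, then
so is its product with every countably tight space.
\end{cor}

\section{Inclusions}

With Corollary~\ref{cor:sf}, the inclusions of \cite[section 6]{JM} reduce to
the following.
$$
\begin{array}{ccccc}
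\ker(\Fo_1^{\dia\dia})&\longrightarrow&\ker(\Fo_1^{\tri\dia})&&\\[2pt]
\downarrow&&\downarrow&&\\[2pt]
\ker(\Fo_1^{\dagger\dagger})\subseteq\ker(\Fo_1^{\dagger\dia})&\longrightarrow&
\ker(\Fo_\omega^{\tri\dagger})=\ker(\Fo_\omega^{\tri\dia})&\longrightarrow&
\Fo_1^\dagger\\[2pt]
&&\uparrow&&\\[2pt]
&&\Fo_\omega^{\tri\tri}&&
\end{array}
$$
The inclusion in the lower left corner is an equality under (K), and the top
arrow is consistently an equality. Under CH, which implies (K), the four corners
of the square are distinct, by the next result.

\begin{prop}\label{prop:CH}
Assume CH. Each of the classes $\ker(\Fo_1^{\tri\dia})$ and
$\ker(\Fo_1^{\dagger\dia})$ contains a productively Fr\'echet filter that is not
in the other.
\end{prop}

\begin{proof}
Let $(Z_k)$ be a decreasing sequence of nonempty subsets of a countable set $Z$.
Let $W_\alpha\subseteq Z$, for $\alpha<\omega_1$, be such that whenever
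$\alpha<\beta$ we have $W_\beta\cap Z_k\subseteq W_\alpha$ for some $k$. Let
$\F$ be generated on $\omega_1\times Z$ by the sets $\omega_1\times Z_k$ and the
complements of the sets $I_\alpha=\alpha\times W_\alpha$. For its trace on
$\delta\times Z$, only the $I_\alpha$ with $\alpha\leq\delta$ are needed. So the
traces of $\F$ on countable sets are countably based.

Let $\W$ be a filter on $Z$ that contains all $W_\alpha$ and meshes with all
$Z_k$. Then $\F$ meshes with $\omega_1\times\W$, but no set $\delta\times Z$
meshes with their supremum. Hence $\F\notin\mathbb D^\dia$ for any
$\Fo_1$-composable class $\mathbb D$ containing $\W$.

Now let $\Jo$ be $\Fo_1^\tri$ or $\Fo_1^\dagger$, and assume:
\begin{enumerate}
\item[($*$)] every $\Jo$-filter on $Z$ that meshes with all $Z_k$ meshes, for
some $\alpha$, with all $Z_k\setminus W_\alpha$.
\end{enumerate}
Let $\G\in\Jo$ mesh with $\F$. For finite $e\subseteq\omega_1$, let $F_e$ be the
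complement of $\bigcup_{\beta\in e}I_\beta$. Apply ($*$) to the projection of
$\G\vee F_e$, and then use countable tightness of $\G$. This gives $\alpha_e$
and countable sets
$$C_{e,k}\subseteq F_e\cap(\omega_1\times(Z_k\setminus W_{\alpha_e}))$$
meshing with $\G$. Choose $0<\delta<\omega_1$ such that $\alpha_e<\delta$ and
$C_{e,k}\subseteq\delta\times Z$ for all finite $e\subseteq\delta$ and all $k$.
For large $k$ the set $C_{e,k}$ misses $I_\delta$. So every member of the trace
of $\F$ on $\delta\times Z$ includes some $C_{e,k}$, and $\delta\times Z$ meshes
with $\F\vee\G$. Thus $\F\in\Jo^\dia$.

Countably based filters are in $\ker(\Jo^\dia)$ by \cite[Proposition 25]{JM}, so
Theorem~\ref{th:JM} gives $\F\in\ker(\Jo^\dia)$. Moreover, a filter of
$\Fo_\omega^{\tri\dia}$ whose traces on countable sets are productively
Fr\'echet is productively Fr\'echet \cite[Theorem 44]{JM}. This applies to $\F$,
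as $\Fo_\omega^\tri\subseteq\Jo$.

For the first example take $Z=\omega$ and $Z_k=\omega\setminus k$. Let $\W$ be a
P-point with a $\subseteq^*$-decreasing base $(W_\alpha)$ modulo finite sets. It
is countably fan-tight, so $\F\notin\Fo_1^{\dagger\dia}$. A Fr\'echet filter
meshing with all $Z_k$ has an infinite convergent set, and no infinite set is
almost included in every $W_\alpha$. So ($*$) holds for $\Jo=\Fo_1^\tri$.

For the second take $Z=\omega\times\omega$, $Z_k=\{(n,m):n\geq k\}$ and
$W_\alpha=\{(n,m):m>f_\alpha(n)\}$, where $(f_\alpha)_{\alpha<\omega_1}$ is
increasing and dominating. Let $\W$ be the filter of the sequential fan, whose
members contain almost all points of each column. It is Fr\'echet, so
$\F\notin\Fo_1^{\tri\dia}$. If a countably fan-tight $\G$ meshes with all $Z_k$,
then some set with finite columns meshes with $\G\vee(Z_k)_k$. That set is
almost disjoint from some $W_\alpha$. So ($*$) holds for $\Jo=\Fo_1^\dagger$.
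\end{proof}

A footnote in \cite[section 4]{JM} asks whether $\Fo_\omega^{\tri\dagger}$ and
$\Fo_1^{\dagger\dagger}$ are $\Fo_1$-composable. Lemma~\ref{lem:lift} shows that
this is not provable.

\begin{prop}
If CH holds or $\bb>\omega_1$, then neither $\Fo_\omega^{\tri\dagger}$ nor
$\Fo_1^{\dagger\dagger}$ is $\Fo_1$-composable.
\end{prop}

\begin{proof}
Let $\F$ be generated on $\omega$ by the cofinite sets and a strictly
$\subseteq^*$-decreasing sequence $(W_\alpha)_{\alpha<\omega_1}$. Apply
Lemma~\ref{lem:lift} to the cofinite filter and to
$P_\alpha=Q_\alpha=\omega\setminus W_\alpha$. It shows that
$\F\notin\ker(\Fo_\omega^{\tri\dia})$. Since
$\Fo_1^{\dagger\dagger}\subseteq\Fo_\omega^{\tri\dagger}\subseteq
\Fo_\omega^{\tri\dia}$, it suffices to arrange $\F\in\Fo_1^{\dagger\dagger}$.

Under CH, let $\F$ be a P-point. Then $\F\vee\G=\F$ whenever $\G\mesh\F$.

If $\bb>\omega_1$, any such $\F$ works. Let $\G$ be countably fan-tight and,
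without loss of generality, free. Let each $A_n$ mesh with $\F\vee\G$, and put
$L_g=\bigcup_n(A_n\cap[0,g(n)])$. For each $\alpha$ there is $g_\alpha$ with
$(W_\alpha\cap L_{g_\alpha})\mesh\G$. If $g$ dominates all $g_\alpha$, then
$L_g$ meshes with $\F\vee\G$.
\end{proof}

Two questions are left open. We do not know whether Corollary~\ref{cor:fan}
holds without (K). Nor do we know a ZFC example of a productively Fr\'echet
space that is not productively countably tight: the spaces of section 4 are
productively countably tight, being compact and countably tight.

\begin{thebibliography}{99}

\bibitem{Ar} A. V. Arhangel'skii, \emph{The frequency spectrum of a topological
space and the product operation}, Trans. Moscow Math. Soc. 40 (1981), 163--200.

\bibitem{AB} A. V. Arhangel'skii and A. Bella, \emph{Countable fan-tightness
versus countable tightness}, Comment. Math. Univ. Carolin. 37 (1996), 565--576.

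\bibitem{AuB} L. F. Aurichi and A. Bella, \emph{Topological games and
productively countably tight spaces}, arXiv:1307.7928.

\bibitem{BV} B. Balcar and P. Vojt\'a\v s, \emph{Almost disjoint refinement of
families of subsets of $N$}, Proc. Amer. Math. Soc. 79 (1980), 465--470.

\bibitem{BM} A. Bella and V. I. Malykhin, \emph{Around tight points}, Rend.
Istit. Mat. Univ. Trieste.

\bibitem{BvM} A. Bella and J. van Mill, \emph{Tight points and countable
fan-tightness}, Topology Appl. 76 (1997).

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Br} W. Brian, \emph{The Borel partition spectrum at successors of
singular cardinals}, arXiv:2210.11962.

\bibitem{CCS} W. Chen-Mertens, C. Corral and P. Szeptycki, \emph{Strong
Fr\'echet properties of spaces constructed from squares and AD families},
preprint.

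\bibitem{CH} C. Corral and M. Hru\v s\'ak, \emph{Fr\'echet-like properties and
almost disjoint families}, Topology Appl. 277 (2020).

\bibitem{Cu} J. Cummings, \emph{Iterated forcing and elementary embeddings},
Handbook of Set Theory, Springer, 2010.

\bibitem{DN} S. Dolecki and T. Nogura, \emph{Two-fold theorem on Fr\'echetness
of products}, Czechoslovak Math. J. 49 (1999), 421--429.

\bibitem{FM} G. Fernandes and R. M. Mezabarba, \emph{The existence of Michael
spaces is independent of ZFC}, arXiv:2612.35402.

\bibitem{Gr} G. Gruenhage, \emph{Products of Fr\'echet spaces}, Topology Proc.
30 (2006), 475--499.

\bibitem{JM04} F. Jordan and F. Mynard, \emph{Productively Fr\'echet spaces},
Czechoslovak Math. J. 54 (2004), 981--990.

\bibitem{JM} F. Jordan and F. Mynard, \emph{Compatible relations on filters and
stability of local topological properties under supremum and product}, Topology
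Appl. 153 (2006); arXiv:math/0409609.

\bibitem{Mi} E. Michael, \emph{A quintuple quotient quest}, Gen. Topology Appl.
2 (1972), 91--138.

\bibitem{No} T. Nogura, \emph{A counterexample for a problem of Arhangel'skii
concerning the product of Fr\'echet spaces}, Topology Appl. 25 (1987), 75--80.

\bibitem{Si} P. Simon, \emph{A compact Fr\'echet space whose square is not
Fr\'echet}, Comment. Math. Univ. Carolin. 21 (1980), 749--753.

\bibitem{ST} P. Szewczak and B. Tsaban, \emph{Products of general Menger
spaces}, Topology Appl. 255 (2019), 41--55.

\bibitem{To} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics},
Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}
\end{document}
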